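# Individual Fairness and Statistical Parity: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is individually fair if similar people face similar odds of every decision. Dwork, Hardt, Pitassi, Reingold and Zemel (2012) asked for a tight characterization of when the multiplicative form of this requirement implies statistical parity between two groups. We answer their question by determining the whole set of acceptance-rate pairs that individually fair algorithms can produce. The set is described by the *overlap* of the groups, which is the largest population that both can reach when mass decays exponentially in transit. The largest possible disparity equals one minus the overlap. It is within a factor of two of an explicit Earthmover distance, and no Earthmover distance does better. For algorithms with $k$ decisions, the overlap determines the optimal loss up to rescaling the metric by $2-2/k$, and this constant is sharp.

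## 1. Introduction

Suppose a lender promises that applicants with nearly the same record will have nearly the same odds of approval, and nearly the same odds of rejection. The promise makes no mention of race or gender. A regulator knows how records are distributed within two groups but cannot inspect the lender's algorithm. How far apart can the two approval rates be?

Dwork et al. (2012) posed this problem in the paper that introduced *individual fairness*. They considered two versions of the promise. In the additive version, two people's probabilities of a decision differ by at most the distance $d$ between them, and the largest disparity is an Earthmover distance between the groups. In the multiplicative version, the probabilities differ by a factor of at most $e^d$. This version also protects people facing rare decisions, and it generalizes differential privacy. For it, Dwork et al. obtained only an upper bound. Their Open Question 3.1 asks for a tight characterization, and to our knowledge none has been given.

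We settle the question and present the answer using a framing from Liang, Lu, Mu and Okumura (2021). They represent an algorithm by a point in the plane, with one coordinate for each group. The feasible points form a convex polygon, and questions about fairness become questions about its boundary, which can be computed one direction at a time. For unconstrained algorithms, the problem in each direction separates across individuals. Individual fairness destroys this separation, because it ties every person's treatment to everyone else's. Our task is to find what takes its place.

The answer is a transport problem with losses. Let each group move its mass around, with only a fraction $e^{-d}$ surviving a trip of length $d$. The *overlap* of the groups is the largest population that both can produce in this way. We prove three results.

First, the overlap gives the boundary of the feasible set in every direction (Theorem 1). In particular, individual fairness implies statistical parity up to $\varepsilon$ if and only if the overlap is at least $1-\varepsilon$.

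Second, we determine how well Earthmover distances approximate the answer (Theorem 2). The ground cost $\tanh(d/2)$ is accurate to a factor of two, and no ground cost guarantees a smaller factor. The bound of Dwork et al., with distances truncated at one, is accurate to a factor of exactly three.

Third, we consider algorithms with $k$ decisions and arbitrary losses (Theorem 3). The optimal loss lies between the overlap for the metric $d$ and the overlap for $d/(2-2/k)$. The constant cannot be lowered, so the characterization is exact for two decisions and for no larger number.

### 1.1. Related Literature

#### 1.1.1. Algorithmic Fairness

The closest earlier work is Section 3 of Dwork et al. (2012), whose results we recall in Section 2.2. We take the feasible-set framing, and its analysis through support functions, from Liang et al. (2021). They mention individual fairness as an alternative notion but do not study it. Related planar descriptions are used by Hardt, Price and Srebro (2016) for equalized odds and by Benger and Ligett (2026) for sufficiency. Those papers constrain group-level statistics, whereas we constrain every pair of individuals.

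#### 1.1.2. Differential Privacy

Multiplicative individual fairness is the same condition as metric privacy (Chatzikokolakis et al., 2013). The two-point case of our feasible set is the familiar testing region of differential privacy (Wasserman and Zhou, 2010). Kairouz, Oh and Viswanath (2016) solve the case in which all distances are equal.

Acharya, Sun and Zhang (2018) use couplings to bound the power of private tests. Canonne et al. (2019) determine the sample complexity of simple private tests up to constants, in part by adding noise to Lipschitz statistics. A constant-factor comparison with an Earthmover distance can be obtained by such methods. Our contributions are the exact formula and the sharp constants.

Chatzikokolakis et al. (2014) study the largest *ratio* of expectations of log-Lipschitz functions and give a dual program for it. Corollary 2 recovers a statement of this kind as one extreme direction of Theorem 1.

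Normalizing log-Lipschitz weights into probabilities ordinarily costs a factor of two, as in the exponential mechanism (McSherry and Talwar, 2007). Imola et al. (2022) also relax the requirement that probabilities sum to one and then normalize at this cost. We show that the optimal cost is $2-2/k$. The same number is the projection constant of the zero-sum hyperplane in $\ell_\infty^k$, which attains the bound of Bohnenblust (1938).

#### 1.1.3. Optimal Transport

The overlap is an unbalanced transport problem, since mass is not conserved. On geodesic spaces it takes the semi-coupling form developed by Chizat et al. (2018) and Liero, Mielke and Savaré (2018). Our proofs use only finite-dimensional duality.

## 2. Framework

### 2.1. Setup and Notation

Individuals are described by points of a finite metric space $(\mathcal X,d)$. A *population* is a function $\mu:\mathcal X\to\mathbb R_+$. We write $|\mu|=\sum_x\mu(x)$ and $\mu\cdot u=\sum_x\mu(x)u(x)$. Two *groups* are given by probability distributions $S$ and $T$ on $\mathcal X$.

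**Definition 1.** A function $u:\mathcal X\to\mathbb R_+$ is *$d$-smooth* if $u(x)\le e^{d(x,y)}u(y)$ for all $x,y$.

An *algorithm* with $k$ decisions is a list of functions $a_1,\dots,a_k:\mathcal X\to\mathbb R_+$ that sum to one. Here $a_j(x)$ is the probability that $x$ receives decision $j$.

**Definition 2.** An algorithm is *individually fair* if every $a_j$ is $d$-smooth.

This is the $(D_\infty,d)$-Lipschitz condition of Dwork et al. The triangle inequality is not restrictive, since replacing a symmetric dissimilarity by its shortest-path closure leaves the condition unchanged.

Until Section 4 there are two decisions, and we identify an algorithm with its acceptance probability $a$. Let $\mathcal A$ be the set of $a:\mathcal X\to[0,1]$ for which both $a$ and $1-a$ are $d$-smooth.

### 2.2. Statistical Parity

**Definition 3.** The *bias* of the pair $(S,T)$ is
$$B(S,T):=\max_{a\in\mathcal A}\ (S\cdot a-T\cdot a).$$

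For an individually fair algorithm with any number of decisions, the probability of any set of decisions belongs to $\mathcal A$. So $B(S,T)$ is also the largest total variation distance between the two groups' distributions of decisions. Individual fairness therefore implies statistical parity up to $\varepsilon$ exactly when $B(S,T)\le\varepsilon$.

For a cost $c:\mathcal X^2\to\mathbb R_+$, the *Earthmover distance* $W_c(S,T)$ is the least expected cost of a coupling of $S$ and $T$. When $c$ is a pseudometric, Kantorovich–Rubinstein duality states that
$$W_c(S,T)=\max\{(S-T)\cdot f:\ f(x)-f(y)\le c(x,y)\text{ for all }x,y\}.\tag{1}$$

Dwork et al. show that the additive analogue of $B$ equals $W_d$ when $d\le1$. It therefore equals $W_{d\wedge1}$ in general, where $d\wedge 1=\min\{d,1\}$. They also show that it is an upper bound on $B$. For $B$ itself they write down a dual program, with two flows and slack variables of unrestricted sign, and leave a tight characterization open.

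### 2.3. The Feasible Set

**Definition 4.** The *feasible set* is $\mathcal E:=\{(S\cdot a,\ T\cdot a):a\in\mathcal A\}$.

As a linear image of a polytope, $\mathcal E$ is a convex polygon. It contains $(0,0)$ and $(1,1)$, and it is symmetric about $(\frac12,\frac12)$. The bias is its greatest horizontal distance from the 45-degree line.

## 3. The Feasible Set of Individually Fair Algorithms

Section 3.1 defines the overlap. Section 3.2 uses it to characterize the feasible set and the bias. Section 3.3 compares the result with Earthmover distances, and Section 3.4 treats two special geometries.

### 3.1. Key Quantity: The Overlap

**Definition 5.** A population $\mu$ *reaches* a population $\nu$ if there is a plan $\pi:\mathcal X^2\to\mathbb R_+$ such that, for all $x$ and $z$,
$$\sum_{z'}\pi(x,z')\le\mu(x),\qquad \nu(z)\le\sum_{x'} e^{-d(x',z)}\pi(x',z).$$
The *overlap* of $\mu_1,\dots,\mu_k$ is
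$$O_d(\mu_1,\dots,\mu_k):=\max\{|\nu|:\ \text{every }\mu_j\text{ reaches }\nu\}.$$

Decay in transit exactly offsets the fastest growth of a smooth function. This gives the following.

**Observation 1.** If $\mu$ reaches $\nu$ and $u$ is $d$-smooth, then $\nu\cdot u\le\mu\cdot u$.

**Example 1 (Two Points).** Let $S$ and $T$ be point masses at distance $\varepsilon$. Each group can keep mass $1/(1+e^\varepsilon)$ and ship the rest to the other point, where $1/(1+e^\varepsilon)$ arrives. The overlap is at least $2/(1+e^\varepsilon)$.

**Example 2 (A Meeting Point).** Add a third point halfway between the two. Both groups can now deliver $e^{-\varepsilon/2}$ to it, which exceeds $2/(1+e^\varepsilon)$. Individuals who belong to neither group can thus help to certify parity.

### 3.2. Geometric Characterization of the Feasible Set

**Theorem 1.**

*(a) For all populations $\mu_0,\mu_1$,*
$$\min_{a\in\mathcal A}\ \big[\mu_0\cdot(1-a)+\mu_1\cdot a\big]=O_d(\mu_0,\mu_1).$$

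*(b) The feasible set consists of the points $(p,q)\in[0,1]^2$ such that, for all $\alpha,\beta\ge0$,*
$$\min\{\alpha(1-p)+\beta q,\ \ \alpha p+\beta(1-q)\}\ \ge\ O_d(\alpha S,\beta T).$$

*(c) $B(S,T)=1-O_d(S,T)$.*

As all distances grow, the overlap tends to $\sum_x\min\{\mu_0(x),\mu_1(x)\}$. This limit is the person-by-person solution of the unconstrained problem.

Part (c) answers the question of Dwork et al.

**Corollary 1.** *Every individually fair algorithm satisfies statistical parity up to $\varepsilon\in[0,1]$ if and only if $S$ and $T$ both reach some population of mass $1-\varepsilon$.*

Other directions give other notions of parity. For example, the four-fifths rule concerns the slopes of $\mathcal E$ at the origin.

**Corollary 2.** *For $\lambda>0$, every $a\in\mathcal A$ satisfies $S\cdot a\le\lambda\,T\cdot a$ if and only if $\lambda T$ reaches $S$.*

One inequality in Theorem 1(a) is immediate. If both populations reach $\nu$, Observation 1 gives
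$$\mu_0\cdot(1-a)+\mu_1\cdot a\ \ge\ \nu\cdot(1-a)+\nu\cdot a=|\nu|.$$
The converse takes two steps. The first identifies the overlap with a relaxed problem, in which each decision has its own weight function and the weights need only sum to at least one.

**Lemma 1.** *For all populations $\mu_1,\dots,\mu_k$,*
$$O_d(\mu_1,\dots,\mu_k)=\min\Big\{\sum_j\mu_j\cdot u_j:\ \text{each }u_j\text{ is $d$-smooth},\ \sum_ju_j\ge1\Big\}.$$

The second step shows that, with two decisions, the relaxation loses nothing.

**Lemma 2.** *On any metric space, let $u_0,u_1$ be $d$-smooth with $u_0+u_1\ge1$. Then*
$$a(x):=\operatorname{median}\{1-u_0(x),\ \tfrac12,\ u_1(x)\}$$
*is individually fair, and it satisfies $1-a\le u_0$ and $a\le u_1$.*

Dividing the weights by their sum would guarantee only $2d$-smoothness. The median rule avoids this loss by staying as close to a fair coin as the weights permit.

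### 3.3. Alternate Characterization by Earthmover Distances

Let $\tau(x,y):=\tanh(d(x,y)/2)$. Let $\Delta$ be the diameter of $\mathcal X$, and put $\bar\tau:=\tanh(\Delta/2)<1$.

**Theorem 2.** *For all $S$ and $T$:*

*(a) $\dfrac{W_\tau(S,T)}{1+\bar\tau}\le B(S,T)\le W_\tau(S,T)$.*

*(b) $\dfrac{W_{d\wedge1}(S,T)}3\le B(S,T)\le W_{d\wedge1}(S,T)$.*

*None of these constants can be improved. Moreover, for every $\Delta>0$ and $0<C<1+\bar\tau$, there is a four-point space of diameter $\Delta$ on which no cost $c$ satisfies $W_c/C\le B\le W_c$ for all pairs of groups.*

The last statement rules out an exact answer of the kind available in the additive case. The following example shows why.

**Example 3 (Two Clusters).** There are four points, with $d(x_1,x_2)=d(y_1,y_2)=\varepsilon$ and all other distances equal to $\Delta\ge\varepsilon$. Put $w=1/(1+e^\varepsilon)$ and
$$S=(1-w)\delta_{x_1}+w\,\delta_{y_1},\qquad T=w\,\delta_{x_2}+(1-w)\delta_{y_2}.$$
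The groups have different shares in the two clusters, so every coupling makes a long trip. The overlap needs no such trip. Group $S$ ships from $x_1$ to $x_2$, group $T$ ships from $y_2$ to $y_1$, and both reach $w\delta_{x_2}+w\delta_{y_1}$. Hence $B(S,T)\le1-2w$, however large $\Delta$ is.

An algorithm that separates the clusters must push its probabilities toward zero and one. There the multiplicative constraint leaves little room to separate people within a cluster. An Earthmover distance adds up these two sources of disparity, although no algorithm can fully exploit both.

### 3.4. Special Cases

If all distances equal $\varepsilon$, the upper bound in Theorem 2(a) is attained by randomized response on the set $\{S>T\}$. The bias is then $\tanh(\varepsilon/2)$ times the total variation distance, as is known from Kairouz et al. (2016).

At the other extreme are *geodesic* spaces, such as convex subsets of normed spaces. In these, for all $x,y$ and $r\in[0,d(x,y)]$, some $z$ has $d(x,z)=r$ and $d(z,y)=d(x,y)-r$. The best meeting points can then be found in closed form.

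**Proposition 1.** *Let $\mathcal X$ be a geodesic space, and let $S,T$ have finite support. Then*
$$1-B(S,T)=\max\ \sum_{x,y}\min\Big\{s_{xy},\ t_{xy},\ \sqrt{s_{xy}t_{xy}}\;e^{-d(x,y)/2}\Big\}.$$
*Here $x$ and $y$ range over the supports of $S$ and $T$, and the maximum is over $s,t\ge0$ with $\sum_ys_{xy}\le S(x)$ and $\sum_xt_{xy}\le T(y)$.*

## 4. More Than Two Decisions

Statistical parity reduces to two decisions, but the design of an accurate algorithm does not. This section shows how much of Theorem 1 survives.

### 4.1. Model

There are $k\ge2$ decisions, and giving decision $j$ to individual $x$ costs $\mu_j(x)\ge0$. The least loss of an individually fair algorithm is
$$V_d(\mu_1,\dots,\mu_k):=\min_a\ \sum_j\mu_j\cdot a_j .$$
This is the value of the linear program that Dwork et al. propose for designing fair algorithms. Any loss function can be made nonnegative by adding a constant.

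### 4.2. Comparing the Overlap and the Optimal Loss

**Theorem 3.** *Let $\kappa:=2-2/k$. For every finite metric space and all populations $\mu_1,\dots,\mu_k$,*
$$O_d(\mu_1,\dots,\mu_k)\ \le\ V_d(\mu_1,\dots,\mu_k)\ \le\ O_{d/\kappa}(\mu_1,\dots,\mu_k).$$
*For every $k\ge3$ and $0<\kappa'<\kappa$, the second inequality fails in some instance if $\kappa$ is replaced by $\kappa'$.*

The case $k=2$ is Theorem 1(a). For larger $k$, the upper bound follows from Lemma 1 and a new rule for turning weights into probabilities.

**Lemma 3.** *If $u_1,\dots,u_k$ are $(d/\kappa)$-smooth and $\sum_ju_j\ge1$, then some algorithm has $d$-smooth probabilities $a_j\le u_j$.*

The rule removes the excess weight disproportionately from large coordinates. A coordinate of size $s<\frac12$ is reduced at a relative rate proportional to $1/(1-2s)$. This choice equalizes the worst-case sensitivity of all coordinates.

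### 4.3. Example

The sharpness of $\kappa$ comes from a star with center $0$ and leaves $1,\dots,k$. Each leaf is at distance $\rho$ from the center and $2\rho$ from the other leaves. The algorithm must guess which leaf it sees, so $\mu_j(i)=1$ for leaves $i\ne j$, and all other costs are zero.

The center's probabilities must sum to exactly one, which limits how accurate the algorithm can be at the leaves. The relaxed problem can give the center a total weight above one at no cost. Appendix B.2 shows that, on small stars, this advantage is worth a factor approaching $2-2/k$ in the metric.

## 5. Application: The Fairness-Accuracy Frontier

Theorem 1 also measures what individual fairness costs in the setting of Liang et al. (2021). Each individual has covariates $X\in\mathcal X$, a type $Y$, and a group $G\in\{r,b\}$. Decision $j\in\{0,1\}$ incurs loss $\ell(j,Y)$. Let $e_g(a)$ be the expected loss in group $g$.

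For weights $\gamma\in\mathbb R^2$, define
$$m_\gamma(x):=\sum_g\gamma_g\,\mathbb E\big[(\ell(1,Y)-\ell(0,Y))\,\mathbf 1\{X=x\}\mid G=g\big].$$
Its negative part $m_\gamma^-$ is the weighted population that the designer would like to accept. Its positive part $m_\gamma^+$ is the one she would like to reject.

**Proposition 2.** *For every $\gamma\in\mathbb R^2$,*
$$\min_{a\in\mathcal A}\gamma\cdot e(a)=\min_{a:\mathcal X\to[0,1]}\gamma\cdot e(a)+O_d(m_\gamma^-,m_\gamma^+).$$

Individual fairness therefore moves each supporting line of the unconstrained error set inward by exactly the overlap of these two populations. A compact convex set is determined by its supporting lines. The formula thus gives all error pairs of individually fair algorithms, and with them the fairness-accuracy frontier.

## 6. Extensions

### 6.1. Other divergences

Let $D:[0,1]^2\to[0,\infty]$ be lower semicontinuous and jointly quasiconvex, with $D(p,p)=0$ and $D(p,q)=D(1-p,1-q)$. Relative entropy and the Rényi divergences are examples.

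Let $B_D$ be the bias over algorithms satisfying $D(a(x),a(y))\le d(x,y)$ for all ordered pairs. Define
$$\mathcal R_\delta:=\{(p,q):D(p,q)\le\delta,\ D(q,p)\le\delta\},\qquad \tau_D(\delta):=\max_{(p,q)\in\mathcal R_\delta}(p-q).$$

**Proposition 3.** *If $c$ is the shortest-path closure of $\tau_D\circ d$, then $W_c/2\le B_D\le W_c$.*

By Theorem 2, the multiplicative constraint is a worst case for this comparison.

### 6.2. Private hypothesis testing

Let $\mathcal X$ be the set of datasets of a fixed size over a finite alphabet, and let $d$ be $\varepsilon$ times the Hamming distance. Then $\mathcal A$ is the set of $\varepsilon$-differentially private tests. Theorem 1 says that the least possible sum of type I and type II errors for testing $S$ against $T$ is exactly $O_d(S,T)$. Every valid lower bound on this sum can therefore be certified by exhibiting one population that both hypotheses reach.

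### 6.3. More than two groups

For groups $S_1,\dots,S_n$, the largest disparity between any two is $1-\min_{i,j}O_d(S_i,S_j)$. One may also ask how accurately an individually fair algorithm can guess a person's group. This is a problem with $n$ decisions, to which Theorem 3 applies.

## 7. Conclusion

Multiplicative individual fairness implies statistical parity to exactly the extent that the groups overlap under exponential decay. Two questions remain. With three or more decisions, Theorem 3 gives a sharp approximation but no exact transport formula, and such a formula would need an ingredient beyond the overlap. We have also taken the group distributions as known. A regulator who sees only samples would need to know how quickly the overlap can be estimated.

## Appendix A. Proofs for Section 3

### A.1. Proof of Observation 1

Smoothness gives $e^{-d(x,z)}u(z)\le u(x)$. Hence
$$\nu\cdot u\le\sum_{x,z}\pi(x,z)e^{-d(x,z)}u(z)\le\sum_{x,z}\pi(x,z)u(x)\le\mu\cdot u.\qquad∎$$

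### A.2. Proof of Lemma 1

The overlap is a feasible and bounded linear program in $\nu$ and the plans $\pi_1,\dots,\pi_k$. Attach multipliers $\beta_j(x)\ge0$ to the supply constraints and $w_j(z)\ge0$ to the delivery constraints. The dual minimizes $\sum_j\mu_j\cdot\beta_j$ subject to
$$\sum_jw_j(z)\ge1,\qquad w_j(z)\le e^{d(x,z)}\beta_j(x)\quad\text{for all }j,x,z.$$

Given a dual solution, set $u_j(z):=\min_xe^{d(x,z)}\beta_j(x)$. By the triangle inequality, $u_j$ is $d$-smooth. Also $w_j\le u_j\le\beta_j$. So $\sum_ju_j\ge1$, and the objective at $u$ is no larger than at $\beta$.

Conversely, smooth functions $u_j$ with $\sum_ju_j\ge1$ give the dual solution $w_j=\beta_j=u_j$. Strong duality completes the proof. ∎

### A.3. Proof of Lemma 2

We prove a statement for general $k$, which is used again in Appendix B. Say that a probability vector $a\in\mathbb R^k_+$ *fits* $u\in\mathbb R_+^k$ if $a\le u$, and $a_j=u_j$ whenever $a_j<\frac12$.

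**Lemma A.1.** *Let $\delta\ge0$. Suppose $a$ fits $u$, $a'$ fits $u'$, $u\le e^\delta u'$ and $u'\le e^\delta u$. Then $a\le e^\delta a'$ and $a'\le e^\delta a$.*

*Proof.* By symmetry it suffices to prove the first inequality. Fix $j$. If $a'_j<\frac12$, then
$$a_j\le u_j\le e^\delta u_j'=e^\delta a_j'.$$
If $a_j\le a'_j$, there is nothing to prove.

The remaining case is $\frac12\le a_j'<a_j$. Every $i\ne j$ then has $a_i<\frac12$, so $a_i=u_i$. Therefore
$$0<1-a_j'\le\sum_{i\ne j}u_i'\le e^\delta\sum_{i\ne j}u_i=e^\delta(1-a_j).$$
Since $s(1-s)$ is decreasing on $[\frac12,1]$,
$$a_j(1-a_j)\le a_j'(1-a_j')\le e^\delta a_j'(1-a_j).$$
Dividing by $1-a_j>0$ gives the claim. ∎

Now let $a$ be the median in Lemma 2. Because $1-u_0\le u_1$, we have $1-u_0\le a\le u_1$. If $a(x)<\frac12$, then $a(x)=u_1(x)\ge0$. If $a(x)>\frac12$, then $1-a(x)=u_0(x)\ge0$.

So $(1-a(x),a(x))$ is a probability vector that fits $(u_0(x),u_1(x))$. Lemma A.1 with $\delta=d(x,y)$ shows that $a$ and $1-a$ are $d$-smooth. ∎

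### A.4. Proof of Theorem 1 and Its Corollaries

*Part (a).* For $a\in\mathcal A$, the pair $(1-a,a)$ is feasible in Lemma 1, so its cost is at least the overlap. Conversely, apply Lemma 2 to a minimizer $(u_0,u_1)$ in Lemma 1. The resulting algorithm costs at most $\mu_0\cdot u_0+\mu_1\cdot u_1=O_d(\mu_0,\mu_1)$.

*Part (b).* The set $\mathcal E$ is the intersection of its supporting halfplanes. For $\alpha,\beta\ge0$, part (a) gives
$$\max_{(p,q)\in\mathcal E}(\alpha p-\beta q)=\alpha-O_d(\alpha S,\beta T).\tag{2}$$
This yields the first family of inequalities. The symmetry $a\mapsto1-a$ yields the second. In the remaining directions, whose coordinates share a sign, the maximum is attained at $(0,0)$ or $(1,1)$. The corresponding halfplanes contain $[0,1]^2$.

*Part (c).* Set $\alpha=\beta=1$ in (2).

Corollary 1 restates (c), since a population that reaches $\nu$ also reaches every smaller population.

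For Corollary 2, equation (2) shows that the ratio bound holds if and only if $O_d(S,\lambda T)\ge1$. Any shipment between distinct points loses mass. So the only population of mass at least one that $S$ reaches is $S$ itself. ∎

### A.5. Proof of Theorem 2

Both $\tau$ and $d\wedge1$ are metrics, being nondecreasing concave transforms of $d$ that vanish only at zero.

*Upper bounds.* Let $a\in\mathcal A$, and write $z=a(x)-a(y)$ and $\delta=d(x,y)$. Adding the inequalities
$$a(x)\le e^\delta a(y),\qquad 1-a(y)\le e^\delta(1-a(x))$$
gives $1+z\le e^\delta(1-z)$. Equivalently, $z\le\tanh(\delta/2)$. By (1), $B\le W_\tau\le W_{d\wedge1}$.

*Lower bounds.* We use the following fact. If $\min\{a,1-a\}\ge\eta>0$ everywhere and $|a(x)-a(y)|\le\eta\, d(x,y)$ for all $x,y$, then $a\in\mathcal A$. Indeed, each relevant ratio is at most $1+d\le e^d$.

For (a), let $f$ attain (1) for $\tau$, shifted so that $|f|\le\bar\tau/2$. Put $a=\frac12+f/(1+\bar\tau)$. Since $\tau\le d/2$, the fact applies with $\eta=1/(2(1+\bar\tau))$. This algorithm has disparity $W_\tau/(1+\bar\tau)$.

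For (b), let $f$ attain (1) for $d\wedge1$, shifted into $[0,1]$. The fact applies to $a=(1+f)/3$ with $\eta=\frac13$.

*Sharpness of the upper bounds.* For point masses on a two-point space, the algorithm with values $(1\pm\bar\tau)/2$ gives $B=W_\tau=\bar\tau$. As $\Delta\to\infty$, this tends to $W_{d\wedge1}=1$.

*Sharpness of the lower bounds.* In Example 3 we have $0<B\le1-2w$. Positivity follows from (a), because $S\neq T$.

Let $c$ equal $c_1$ between distinct points of a cluster and $c_2\ge c_1$ across clusters. The function with values $(c_2,\ c_2-c_1,\ c_1,\ 0)$ at $(x_1,x_2,y_1,y_2)$ is feasible in (1). Hence
$$W_c\ge(1-2w)c_2+2wc_1,\qquad\text{so}\qquad \frac{W_c}{B}\ge c_2+\frac{2w}{1-2w}\,c_1 .$$

For $c=\tau$ we have $c_1=1-2w$. The ratio is at least $\bar\tau+2w$, which tends to $1+\bar\tau$ as $\varepsilon\to0$.

For $c=d\wedge1$ and $\Delta=1$, the ratio is at least $1+2\varepsilon/(e^\varepsilon-1)$, which tends to $3$.

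*Other ground costs.* In the space of Example 3, $B(\delta_x,\delta_y)\ge\tau(x,y)$ for all $x\neq y$. If $x$ and $y$ lie in different clusters, use the values $(1\pm\bar\tau)/2$ on the two clusters. If they lie in the same cluster, use $1-w$ at $x$ and $w$ elsewhere.

Thus any cost with $B\le W_c$ for all groups satisfies $c\ge\tau$, and so $W_c\ge W_\tau$. For small $\varepsilon$, the groups of Example 3 then have $W_c/B>C$. ∎

### A.6. Proof of Proposition 1

Write $H(s,t,\delta)=\min\{s,t,\sqrt{st}\,e^{-\delta/2}\}$, and let $M$ be the maximum in the statement.

Fix $x,y$ and $s,t>0$, and put $\delta=d(x,y)$. Let $r$ be the point of $[0,\delta]$ nearest to $(\delta+\ln(s/t))/2$. Checking the interior case and the two endpoint cases gives
$$\min\{se^{-r},\ te^{-(\delta-r)}\}=H(s,t,\delta).$$
Choose $z$ at distances $r$ and $\delta-r$ from $x$ and $y$. Every individually fair $a$ satisfies
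$$s(1-a(x))+t\,a(y)\ge se^{-r}(1-a(z))+te^{-(\delta-r)}a(z)\ge H(s,t,\delta).$$
The outer inequality is trivial if $st=0$. Summing over pairs gives $S\cdot(1-a)+T\cdot a\ge M$.

For the converse, $H$ is concave and positively homogeneous in $(s,t)$, and the marginal constraints are slack at zero. Lagrangian duality therefore gives multipliers $\beta_0(x),\beta_1(y)\ge0$ such that $S\cdot\beta_0+T\cdot\beta_1=M$ and
$$s\beta_0(x)+t\beta_1(y)\ge H(s,t,d(x,y))\qquad\text{for all }s,t\ge0.$$

Define the $d$-smooth functions
$$u_0(z)=\min_xe^{d(x,z)}\beta_0(x),\qquad u_1(z)=\min_ye^{d(y,z)}\beta_1(y).$$
For $s=e^{d(x,z)}$ and $t=e^{d(y,z)}$, the triangle inequality gives $H(s,t,d(x,y))\ge1$. Hence $u_0+u_1\ge1$. On the supports of $S$ and $T$, respectively, $u_0\le\beta_0$ and $u_1\le\beta_1$. Lemma 2 now provides an individually fair algorithm with $S\cdot(1-a)+T\cdot a\le M$. ∎

## Appendix B. Proofs for Section 4

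### B.1. Proof of Lemma 3

A smooth function vanishes everywhere or nowhere. Discard the decisions whose weights vanish. If one decision remains, the claim is trivial. If two remain, it follows from Lemma 2, since $\kappa\ge1$. Because $2-2/k$ increases with $k$, we may assume that $k\ge3$ and all weights are positive.

Let $\Omega=\{u\in(0,\infty)^k:\sum_ju_j\ge1\}$. We construct a map $R$ from $\Omega$ to the positive probability vectors such that $R(u)\le u$ and
$$\|\ln R(u)-\ln R(u')\|_\infty\le\kappa\,\|\ln u-\ln u'\|_\infty.\tag{3}$$
The algorithm $a(x)=R(u_1(x),\dots,u_k(x))$ then proves the lemma.

*Step 1: Construction.* Put $\bar u_j=\min\{u_j,\frac12\}$ and $\sigma(u)=\sum_j\bar u_j$. Note that a positive vector with $\sigma(u)\ge1$ lies in $\Omega$.

Suppose $u\in\Omega$ and $\sigma(u)\le1$. Since $k\ge3$ and all coordinates are positive, at most one coordinate is $\frac12$ or more.

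- If there is none, then $\sum_ju_j=1$, and we set $R(u)=u$.
- If $u_j\ge\frac12$, set $R_i(u)=u_i$ for $i\ne j$, and $R_j(u)=1-\sum_{i\ne j}u_i$. This value lies in $[\frac12,u_j]$.

In both cases $R(u)$ fits $u$. If $\sigma(u)=1$, then $R(u)=\bar u$.

Suppose instead that $\sigma(u)>1$. The function $\varphi(s)=\ln s-2s$ is strictly increasing on $(0,\frac12]$ and tends to $-\infty$ at zero. So there is a unique $\theta>0$ for which the numbers
$$R_j(u):=\varphi^{-1}\big(\varphi(\bar u_j)-\theta\big)$$
sum to one. They satisfy $0<R_j(u)<\bar u_j$.

In this region $\sum_j(\bar u_j-R_j(u))=\sigma(u)-1$, and every term is positive. Hence $R$ is continuous as $u$ approaches a point with $\sigma=1$ from this region.

*Step 2: A derivative bound where $\sigma>1$.* Consider a path with $\frac{d}{ds}\ln u_j=\eta_j$, where $|\eta_j|\le\delta$. The function $\varphi(\bar u_j)$ is continuously differentiable in $\ln u_j$, with derivative $1-2\bar u_j$. This holds also at $u_j=\frac12$, where both one-sided derivatives vanish. By the implicit function theorem, $\theta$ and $a_j:=R_j(u)$ are continuously differentiable along the path.

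Define
$$\omega_j=\frac1{1-2a_j},\qquad \xi_j=\omega_j(1-2\bar u_j)\eta_j,\qquad Z=\sum_ja_j\omega_j .$$
Since $a_j<\bar u_j\le\frac12$, we have $|\xi_j|\le\delta$.

Differentiating $\varphi(a_j)=\varphi(\bar u_j)-\theta$ gives $(\ln a_j)'=\xi_j-\omega_j\theta'$. The identity $\sum_ja_j(\ln a_j)'=0$ then gives $\theta'=\sum_ia_i\xi_i/Z$. Therefore
$$(\ln a_j)'=\Big(1-\frac{a_j\omega_j}Z\Big)\xi_j-\frac{\omega_j}Z\sum_{i\ne j}a_i\xi_i .$$
The coefficient of $\xi_j$ is nonnegative, so
$$|(\ln a_j)'|\le\delta\Big(1-\frac{a_j\omega_j}Z+\frac{\omega_j(1-a_j)}Z\Big)=\delta\Big(1+\frac1Z\Big).$$

The function $s/(1-2s)$ is convex on $[0,\frac12)$. Jensen's inequality gives $Z\ge k/(k-2)$, and hence $|(\ln a_j)'|\le\kappa\delta$.

*Step 3: The global bound.* Let $u,u'\in\Omega$ and $\delta=\|\ln u-\ln u'\|_\infty$. Join them by the path $\ln u(s)=(1-s)\ln u+s\ln u'$ for $s\in[0,1]$. If $\sigma>1$ along the whole path, integrating Step 2 proves (3).

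Otherwise let $s_1\le s_2$ be the first and last times at which $\sigma(u(s))\le1$. Each of $u(s_1)$ and $u(s_2)$ is an endpoint of the path or has $\sigma=1$. So both lie in $\Omega$, and at both the value of $R$ fits its argument.

By Lemma A.1, $\ln R$ differs by at most $(s_2-s_1)\delta$ between these two points. This does not require the path between them to stay in $\Omega$. By Step 2 and continuity, $\ln R$ changes by at most $\kappa s_1\delta$ on $[0,s_1]$, and by at most $\kappa(1-s_2)\delta$ on $[s_2,1]$. Adding the three bounds and using $\kappa\ge1$ proves (3). ∎

### B.2. Proof of Theorem 3

Every individually fair algorithm is feasible in Lemma 1, so $O_d\le V_d$. For the upper bound, take a minimizer in Lemma 1 for the metric $d/\kappa$ and apply Lemma 3. The resulting algorithm has $a_j\le u_j$, and costs are nonnegative, so $V_d\le O_{d/\kappa}$.

For sharpness, fix $k\ge3$ and $0<\kappa'<\kappa$. For small $h>0$, define $h'>0$ by
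$$e^h+(k-1)e^{-h'}=k.$$
As $h\to0$, we have $h'/h\to1/(k-1)$ and so $2h/(h+h')\to\kappa$. Choose $h$ small enough that $h'<h$ and
$$\rho:=\kappa'(h+h')/2<h.$$

Consider the star of Section 4.3 with this $\rho$. An individually fair algorithm has loss
$$k-\sum_ja_j(j)\ \ge\ k-e^\rho\sum_ja_j(0)=k-e^\rho .$$

Now define
$$u_j(j)=\frac{e^h}k,\qquad u_j(0)=\frac{e^{(h-h')/2}}k,\qquad u_j(i)=\frac{e^{-h'}}k\quad\text{for leaves }i\ne j.$$
Between the center and any leaf, $\ln u_j$ changes by $(h+h')/2=\rho/\kappa'$. So each $u_j$ is $(d/\kappa')$-smooth. The weights sum to one at each leaf and to more than one at the center. Their cost is $(k-1)e^{-h'}=k-e^h$. Lemma 1 gives
$$O_{d/\kappa'}\le k-e^h<k-e^\rho\le V_d.\qquad∎$$

## Appendix C. Proofs for Sections 5 and 6

### C.1. Proof of Proposition 2

For a constant $K$ that does not depend on $a$,
$$\gamma\cdot e(a)=K+m_\gamma\cdot a=K-|m_\gamma^-|+m_\gamma^-\cdot(1-a)+m_\gamma^+\cdot a .$$
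The populations $m_\gamma^-$ and $m_\gamma^+$ have disjoint supports. So the last two terms have minimum zero over all algorithms. By Theorem 1(a), their minimum over $\mathcal A$ is $O_d(m_\gamma^-,m_\gamma^+)$. ∎

### C.2. Proof of Proposition 3

An admissible algorithm satisfies $|a(x)-a(y)|\le\tau_D(d(x,y))$ for every pair. Summing along paths gives $|a(x)-a(y)|\le c(x,y)$. So $B_D\le W_c$ by (1).

The set $\mathcal R_\delta$ is compact and convex, and it contains the diagonal. It is invariant under swapping the coordinates and under $(p,q)\mapsto(1-p,1-q)$.

Write $t=\tau_D(\delta)$. Averaging a maximizer $(p,q)$ with $(1-q,1-p)$ shows that $(\frac{1+t}2,\frac{1-t}2)\in\mathcal R_\delta$. Taking the convex hull with its mirror image, $(0,0)$ and $(1,1)$, we find that $\mathcal R_\delta$ contains every $(p,q)$ with
$$|p-q|\le t\min\{p+q,\ 2-p-q\}.$$
In particular, it contains every $(p,q)\in[\frac14,\frac34]^2$ with $|p-q|\le t/2$.

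Since $c\le1$, a maximizer $f$ in (1) can be shifted into $[0,1]$. Then $a=\frac14+\frac f2$ is admissible and has disparity $W_c/2$. ∎

## References

Acharya, J., Z. Sun, and H. Zhang (2018). Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*.

Benger, E., and K. Ligett (2026). Fair decisions from calibrated scores: Achieving optimal classification while satisfying sufficiency. arXiv:2602.07285.

Bohnenblust, F. (1938). Convex regions and projections in Minkowski spaces. *Annals of Mathematics* 39.

Canonne, C., G. Kamath, A. McMillan, A. Smith, and J. Ullman (2019). The structure of optimal private tests for simple hypotheses. *STOC*.

Chatzikokolakis, K., M. Andrés, N. Bordenabe, and C. Palamidessi (2013). Broadening the scope of differential privacy using metrics. *PETS*.

Chatzikokolakis, K., D. Gebler, C. Palamidessi, and L. Xu (2014). Generalized bisimulation metrics. *CONCUR*.

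Chizat, L., G. Peyré, B. Schmitzer, and F.-X. Vialard (2018). Unbalanced optimal transport: Dynamic and Kantorovich formulations. *Journal of Functional Analysis* 274.

Dwork, C., M. Hardt, T. Pitassi, O. Reingold, and R. Zemel (2012). Fairness through awareness. *ITCS*. arXiv:1104.3913.

Hardt, M., E. Price, and N. Srebro (2016). Equality of opportunity in supervised learning. *NeurIPS*.

Imola, J., S. Kasiviswanathan, S. White, A. Aggarwal, and N. Teissier (2022). Balancing utility and scalability in metric differential privacy. *UAI*.

Kairouz, P., S. Oh, and P. Viswanath (2016). Extremal mechanisms for local differential privacy. *Journal of Machine Learning Research* 17.

Liang, A., J. Lu, X. Mu, and K. Okumura (2021). Algorithm design: A fairness-accuracy frontier. arXiv:2112.09975.

Liero, M., A. Mielke, and G. Savaré (2018). Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Inventiones Mathematicae* 211.

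McSherry, F., and K. Talwar (2007). Mechanism design via differential privacy. *FOCS*.

Wasserman, L., and S. Zhou (2010). A statistical framework for differential privacy. *Journal of the American Statistical Association* 105.
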